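\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\title{Logarithmic bundles of smooth curves on cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

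\begin{document}

\begin{abstract}
On every smooth cubic surface, and for every complete linear system with a smooth irreducible member, we prove that the logarithmic bundle of a general member is slope stable and determines the curve. Both assertions hold for all smooth irreducible curves of degree at most $8$, and both can fail in degree $9$. The Torelli property fails only for two explicit families of Fermat type and for special sections of conic bundles; the latter occur exactly in the degrees $\ge 10$. We also show that every reduced divisor on a smooth projective variety of dimension at least two acquires the Torelli property after finitely many points outside it are blown up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A reduced divisor $D$ on a smooth projective variety $X$ defines the sheaf $\Tt_X(-\log D)$ of vector fields tangent to $D$, and its dual, the \emph{logarithmic sheaf} $\Omega^1_X(\log D)$ of Deligne \cite{De} and Saito \cite{Sa}. We say that \emph{the Torelli property holds} for $D$ if no other reduced divisor on $X$ has an isomorphic logarithmic sheaf. If the sheaf is also stable, then $D$ can be recovered from a point of a moduli space of sheaves.

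This problem was raised by Dolgachev and Kapranov \cite{DK} for hyperplane arrangements. Ueda and Yoshinaga \cite{UY} solved it for smooth hypersurfaces of $\PP^n$, where the exceptions are the hypersurfaces of Sebastiani--Thom type. Huh, Marchesi, Pons-Llopis and Vall\`es \cite{HMPV} then considered a smooth cubic surface $S\subset\PP^3$. Write $H$ for the hyperplane class and $L$ for the pull-back of a line under a blow-down $S\to\PP^2$. They proved that smooth curves in $|L|$ and $|2L|$ have $\mu$-stable logarithmic bundles and satisfy the Torelli property, so that these two systems map generically one-to-one to the moduli space \cite[Theorems 5.4 and 5.8]{HMPV}. Huh and Jeong \cite{HJ2} obtained stability and injectivity for $|H|$, including its singular members. They studied the effect of blow-ups in \cite{HJ1,HJ3}.

The goal of this paper is to treat all classes of smooth irreducible curves on all smooth cubic surfaces.

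\begin{theorem}\label{main}
Let $S$ be a smooth cubic surface and $D\subset S$ a smooth irreducible curve of genus $g$. Assume that $\deg D\le 8$, or that $D$ is general in $|D|$. Then $\Omega^1_S(\log D)$ is $\mu$-stable with respect to $H$, and the Torelli property holds for $D$. In particular, for every class of smooth irreducible curves, the rational map
\[
\Psi:|D|\dashrightarrow \mathbf{M}^H_S(K_S+D,\,7+2g)
\]
to the moduli space of $\mu$-stable bundles of rank two is defined and generically one-to-one.
\end{theorem}

The bound $8$ is sharp for stability (Example \ref{unstable}). It is also sharp for the Torelli property, whose failures we now describe. Call $D$ a \emph{section} if it is a section of one of the $27$ conic bundles $S\to\PP^1$. Sections are rational; lines, conics and twisted cubics are examples.

\begin{theorem}\label{class}
Let $D\subset S$ be a smooth irreducible curve which is not a section, and let $D'\neq D$ be a reduced curve. Then $\Omega^1_S(\log D)\cong\Omega^1_S(\log D')$ if and only if one of the following holds in suitable coordinates.
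\begin{itemize}
\item[(I)] $S=V(\sum_{i=0}^3 x_i^3)$, and $D,D'$ are cut out by $\sum a_ix_i^3$ and $\sum a_i^{-1}x_i^3$, where the $a_i$ are distinct and nonzero.
\item[(II)] For some $d\ge3$, $S$ is the blow-up of $\PP^2$ at six of the points
\[
[0:1:\zeta],\quad[\zeta:0:1],\quad[1:\zeta:0]\qquad(\zeta^d=1),
\]
and $D,D'\in|dL|$ are the pull-backs of two curves of the family
\[
x_0^d/c_0+x_1^d/c_1+x_2^d/c_2=0,\qquad c_0+c_1+c_2=0,\quad c_i\ne0.
\]
\end{itemize}
Case \textup{(II)} occurs exactly for $d=3$ and $d\ge5$.
\end{theorem}

Only countably many cubic surfaces appear here. Case (II) shows that the positive result on $|3L|$ in \cite[Proposition 5.9]{HMPV}, which concerns a particular position of the six points, does not extend to all cubic surfaces.

\begin{theorem}\label{sections}
The Torelli property holds for every section of degree at most $9$, and for the general section in any class. For every $k\ge10$ it fails for some section of degree $k$ on some smooth cubic surface. On every smooth cubic surface it fails for sections of arbitrarily large degree.
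\end{theorem}

The paper is organized as follows. In Section \ref{prelim} we view an isomorphism of logarithmic bundles as a rational endomorphism of the tangent bundle, whose residue is a vector field along $D$. In Section \ref{sec-torelli} the residue theorem on conics reduces Theorem \ref{class} to linear algebra. Section \ref{sec-sections} treats sections by means of a differential equation satisfied by both curves. In Section \ref{sec-stab} we prove stability by restricting a destabilizing foliation to the $27$ lines. Finally, in Section \ref{sec-final} we answer \cite[Question 6.1]{HMPV} affirmatively, in every dimension.

\section{Preliminaries}\label{prelim}

We work over $\CC$.

\subsection{Del Pezzo surfaces}
Throughout, $Y$ is a del Pezzo surface with $K_Y^2\ge3$. We put $H_Y=-K_Y$ and $\deg C=C\cdot H_Y$. A \emph{line} of $Y$ is a $(-1)$-curve. A \emph{conic class} is the class $F$ of a fibre of a conic bundle $\pi:Y\to\PP^1$. We write $\Tt_\pi=\ker\dd\pi\cong\Oo_Y(H_Y-2F)$.

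We use the following standard facts; see \cite[Chapters 8 and 9]{Do}. Nef classes are globally generated, and those which are not big are multiples of conic classes. If $K_Y^2\le7$, the lines generate the cone of curves. If $K_Y^2\le5$, then $\HH^0(\Tt_Y)=0$. Two lines that meet add up to a conic class. A nonzero nef class has degree at least $2$, with equality only for conic classes. On $S$ the conic classes are the classes $H-\ell$ with $\ell$ a line, and each has five singular fibres. The nef classes of degree $3$ on $S$ are $H$ and the classes $L$, and the latter are permuted by $L\mapsto 2H-L$.

\begin{lemma}\label{adjoint}
Let $G$ be nef and big on $Y$, and let $Y\to Y'$ contract the lines orthogonal to $G$. Then one of the following holds:
\begin{itemize}
\item[(a)] $|K_Y+G|$ is nonempty and its fixed curves are orthogonal to $G$;
\item[(b)] $Y'=\PP^2$ and $G$ is the pull-back of $\Oo(1)$ or $\Oo(2)$;
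\item[(c)] $Y'$ is $\FF_0$ or $\FF_1$, and $G\cdot F=1$ for a ruling $F$ of $Y'$.
\end{itemize}
\end{lemma}

\begin{proof}
These lines are disjoint by the Hodge index theorem, and $G$ is the pull-back of an ample class $G'$. Outside cases (b) and (c), $K_{Y'}+G'$ is nonnegative on the extremal curves of $Y'$, hence globally generated.
\end{proof}

\subsection{Isomorphisms and their residues}
Let $D=V(f)\subset Y$ be a reduced curve with singular scheme $\Sigma$. The bundle $\Aa$ of differential operators of order at most one on $\Oo_Y(D)$ is an extension of $\Tt_Y$ by $\Oo_Y$. Evaluation at $f$ gives
\begin{equation}\label{atiyah}
0\to\Tt_Y(-\log D)\xrightarrow{\ j\ }\Aa\to\mathcal{I}_\Sigma(D)\to0,
\end{equation}
where locally $j(\xi)=\xi-\xi(f)/f$. For $\Oo_{\PP^1}(e)$ with $e>0$, the corresponding bundle of operators is $\Oo_{\PP^1}(1)^{\oplus2}$, acting through the two partial derivatives.

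Assume now that $D$ is smooth and irreducible, of genus $g$. On $S$, the sequence (\ref{atiyah}) gives $c_2=9+(K_S+D)\cdot D=7+2g$. Let $D'$ be reduced and let
\[
\phi:\Tt_Y(-\log D)\longrightarrow\Tt_Y(-\log D')
\]
be an isomorphism. Comparing $c_1$ and $c_2$ in (\ref{atiyah}) shows that $D'$ is a smooth member of $|D|$. It is therefore also irreducible.

We regard $\phi$ as a section of $\Tt_Y\otimes\Omega^1_Y(\log D)$, and so as a rational endomorphism of $\Tt_Y$. Its determinant has divisor $D'-D$. Locally $\phi=v\otimes\dd f/f+(\text{regular})$, where
\[
v\in\HH^0(D,\Tt_Y|_D)
\]
is the \emph{residue} of $\phi$. If $v=0$, then $\det\phi$ is regular, and so $D=D'$.

\begin{lemma}\label{trace}
Let $\pi$ be a conic bundle with $D\cdot F>0$. Assume that $\dd\pi(v)$ is the pull-back of a vector field $\theta$ on $\PP^1$. Then $\theta=0$ and, after rescaling $\phi$, the image of $\phi-\id$ lies in $\Tt_\pi$.
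\end{lemma}

\begin{proof}
Restrict $\dd\pi\circ\phi\in\HH^0(\Omega^1_Y(\log D)(2F))$ to the fibre over a general point $b$. We obtain a $1$-form with $D\cdot F$ logarithmic poles, all with residue $\theta(b)$. Hence $\theta=0$ by the residue theorem. The form is then regular on a rational curve, so it vanishes. Thus $\dd\pi\circ\phi$ is regular and proportional to $\dd\pi$. Since $\dd\pi$ has isolated zeros, the factor is a constant, and it is nonzero because $\phi$ has rank two.
\end{proof}

The next lemma is elementary; for related computations see \cite[Section 7]{HJ3}.

\begin{lemma}\label{blow}
Let $\sigma:X\to Y$ be the blow-up of a point $p$ lying on both or on neither of the smooth curves $D,D'$. Every isomorphism between the logarithmic bundles of their strict transforms comes from an isomorphism $\phi$ on $Y$. Moreover:
\begin{itemize}
\item[(a)] if $p\notin D$, then $\phi$ lifts to $X$ if and only if $\phi(p)$ is scalar;
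\item[(b)] if $p\in D$ and $\phi$ lifts, then $v(p)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows from Hartogs' theorem. At a point $[u]$ of the exceptional curve $E$, the image of $\dd\sigma$ is $\CC u$. A lift $\widetilde\phi$ satisfies $\phi\circ\dd\sigma=\dd\sigma\circ\widetilde\phi$. In case (a) this says that $\phi(p)$ preserves every line. The converse holds because $\Tt_X$ is the kernel of $\sigma^*\Tt_Y\to(T_pY\otimes\Oo_E)/\Oo_E(-1)$. In case (b), multiply the identity by $f$. It follows that $(f\phi)(p)=v(p)\otimes\dd f$ kills a general vector $u$.
\end{proof}

\section{The Torelli property for curves which are not sections}\label{sec-torelli}

Let $D\subset S$ be smooth, irreducible and not a section. Then $D\cdot F\ge2$ for every conic class $F$. Assume that $\phi$ exists for some $D'\ne D$. Contract lines meeting $D$ at most once, for as long as there are any. This presents $S$ as the blow-up of a surface $Y$ at a set $Z$ of distinct points. The images of $D,D'$ are smooth, and we keep the names $D,D',\phi$ on $Y$. Now $D\cdot C\ge2$ whenever $C$ is a line or a conic class of $Y$.

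\subsection{Reduction to complete intersections}

\begin{proposition}\label{reduction}
One of the following holds:
\begin{itemize}
\item $Y=\PP^2$;
\item $Y$ is a quadric in $\PP^3$ or a quartic del Pezzo surface in $\PP^4$, and $D\in|\Oo_Y(2)|$;
\item $Y=S$ and $D$ belongs to $|2H|$ or $|3H|$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose not.

\emph{Step 1: there is a conic class $F$ with $D-2F$ nef and big.} This is immediate on $\FF_1$, and on $\FF_0$ because the bidegree $(2,2)$ is excluded. If $K_Y^2\le7$, then $R=D-2H_Y$ is nef.

Let $4\le K_Y^2\le7$. The Hodge index theorem for $F+\ell$ gives $F\cdot\ell\le1$ for every line $\ell$. So $H_Y-F$ is nef, with square $K_Y^2-4$, and $D-2F=2(H_Y-F)+R$ is nef and big when $K_Y^2\ge5$. When $K_Y^2=4$, the class $H_Y-F$ is again a conic class and $R\ne0$. After exchanging $F$ and $H_Y-F$ if necessary we have $R\cdot(H_Y-F)>0$, which suffices.

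Let $K_Y^2=3$, so that $R\ne0,H$. Then $H-R$ is not nef, since two nonzero nef classes have total degree at least $4$. Hence $R\cdot\ell\ge2$ for some line $\ell$. For $F=H-\ell$, the class $D-2F=R+2\ell$ is nef with square at least $4$.

\emph{Step 2: $v$ extends to a section of $\Tt_\pi$ on $Y$.} By Kawamata--Viehweg vanishing, $\HH^1(\Oo_Y(2F-D))=0$. So Lemma \ref{trace} applies, and we may assume that $\phi-\id$ is a section of $\Tt_\pi\otimes\Omega_Y^1(\log D)$. In particular $v\in\HH^0(\Tt_\pi|_D)$. If $D\cdot F\ge3$, then $D-H_Y+2F$ is ample. Thus $\HH^1(\Tt_\pi(-D))=0$, and $v$ extends.

If $D\cdot F=2$, then $\pi$ has no singular fibres. Let $\Aa_\pi\subset\Aa$ be the preimage of $\Tt_\pi$. The bundle $\Aa_\pi(-D)$ is $\Oo(-1)^{\oplus2}$ on every fibre, so $\Ext^1(\Oo_Y(D),\Aa_\pi)=0$. Let $j'$ be the map in (\ref{atiyah}) for $D'$. Then $j'\phi-j$ extends to a map $\Theta:\Aa\to\Aa_\pi$. The local formula for $j$ shows that the symbol of $-\Theta(1)$ extends $v$.

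\emph{Step 3: conclusion.} If $Y\ne\FF_1$, there is a second conic bundle. Lemma \ref{trace} applies to it, because $v$ is now a global vector field. So $v$ is vertical for both fibrations. Then $v=0$, a contradiction.

Let $Y$ be the blow-up of $\PP^2$ at $p=[0:0:1]$, with coordinates $x,y,z$. Let $f,f'$ be the plane equations of $D,D'$, of degree $d$; both vanish at $p$. We have $v=\Lambda\partial_z$ for a nonzero linear form $\Lambda$. Put $\alpha=\dd\log(f/\Lambda^d)$. The endomorphism $\phi-v\otimes\alpha$ of $\Tt_{\PP^2}$ has no polar curve, so it is scalar. With our normalization, $\phi=\id+v\otimes\alpha$.

Hence $\alpha\circ\phi=(\det\phi)\alpha$. At a general point of $D'$ the image of $\phi$ is the tangent line of $D'$, so $\alpha$ restricts to zero on $D'$. Thus $f'=f-t\Lambda^d$ up to scale, with $t\neq0$. This forces $\Lambda(p)=0$, so $\Lambda$ does not involve $z$. Since $\det\phi=1+\alpha(v)$, we get
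\[
f+\Lambda f_z=c(f-t\Lambda^d)
\]
for a constant $c$. The leading terms in $z$ give $c=1$, and then $f_z=-t\Lambda^{d-1}$. This contradicts $\deg_zf=D\cdot F\ge2$.
\end{proof}

\subsection{Complete intersections}
In the remaining cases write $Y=V(g_1,\dots,g_r)\subset\PP^{r+2}$ with $r\in\{0,1,2\}$, and $D=Y\cap V(g_0)$. All the degrees $d_k=\deg g_k$ are at least $2$, because $D$ is not a section on $S$. Use primes for $D'$, with $g_k'=g_k$ for $k\ge1$. As in \cite{UY,HJ2}, the Euler sequence identifies $\Tt_Y(-\log D)$ with the kernel in
\begin{equation}\label{jac}
0\to\Ee\to\Oo_Y(1)^{\oplus(r+3)}\xrightarrow{(\dd g_0,\dots,\dd g_r)}\textstyle\bigoplus_k\Oo_Y(d_k)\to0.
\end{equation}
Since $\HH^i(\Oo_Y(1-d_k))=0$ for $i=0,1$, the dual of $\phi$ lifts uniquely to the duals of these sequences. So $\phi$ is induced by an invertible constant matrix $\Phi$ with
\begin{equation}\label{matrix}
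\dd g'_k\circ\Phi=\textstyle\sum_l b_{kl}\,\dd g_l,\qquad \deg b_{kl}=d_k-d_l.
\end{equation}
Here $\dd g\circ\Phi$ is the gradient row of $g$ multiplied by $\Phi$. For degree reasons, (\ref{matrix}) is an identity of polynomials. Conversely, any such $\Phi$ induces an isomorphism. As $D\ne D'$, the matrix $\Phi$ is not scalar.

The map $\Ee_p\to T_pY$ is reduction modulo $\CC p$. For $p\in D$ its kernel is $\CC p$, and $v(p)$ is a nonzero multiple of $\Phi p$ modulo $\CC p$. Lemma \ref{blow} therefore gives, for each $p\in Z$,
\begin{equation}\label{focus}
\begin{cases}
\Phi p\in\CC p&\text{if }p\in D,\\
(\Phi-\lambda)\Ee_p\subset\CC p\ \text{ for some eigenvalue }\lambda&\text{if }p\notin D.
\end{cases}
\end{equation}
Off $D\cup D'$, this condition is also sufficient for $\phi$ to lift.

Suppose in particular that $\Phi=\diag(a_j)$ with distinct entries, that $g_k=\sum_jq_{kj}x_j^d$, and that $D$ contains no coordinate point. Then the first alternative cannot occur. The second says that the plane $\Ee_p$ equals $(\Phi-a_i)^{-1}(\CC p)$ for some $i$, that is,
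\begin{equation}\label{diagfocus}
p_i=0\quad\text{and}\quad\sum_{j\ne i}\frac{q_{kj}\,p_j^d}{a_j-a_i}=0\quad(0\le k\le r).
\end{equation}

We need the following well-known fact; compare \cite{Ha,UY}.

\begin{lemma}\label{ST}
Let $h$ be a smooth form of degree at least $3$, and let $\dd h'=\dd h\circ\Phi$. Then $\Phi$ is diagonalizable, $h=\sum h_\lambda$ and $h'=\sum\lambda h_\lambda$, where $h_\lambda$ is a form on the $\lambda$-eigenspace.
\end{lemma}

\begin{proof}
In the polarization of $h$, the matrix $\Phi$ can be moved from one argument to another, and so can any polynomial $\nu$ in $\Phi$. If $\nu\ne0$ and $\nu^2=0$, then $V(h)$ is singular along the image of $\nu$. Hence $\Phi$ is diagonalizable. Now take for $\nu$ the projections onto the eigenspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
We go through the list of Proposition \ref{reduction}.

\smallskip\noindent\textbf{(A) $Y=S$.}
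We have $\dd g_1\circ\Phi=a\,\dd g_1+b\,\dd g_0$, and $b\ne0$ because $\Phi$ is not scalar. If $D\in|2H|$, then $b$ is linear and $g_0$ has rank at least $2$. So two independent combinations of the partial derivatives of $g_1$ share the factor $b$. This is impossible, since the partial derivatives form a regular sequence.

If $D\in|3H|$, replace $g_0$ by $ag_1+bg_0$. By Lemma \ref{ST}, $g_1=\sum h_\lambda$ and $g_0=\sum\lambda h_\lambda$. If the $\lambda$-eigenspace had dimension at least $2$, a zero of $h_\lambda$ in it would be a point of $D$ at which $g_0-\lambda g_1$ is singular. So we may take $g_1=\sum x_i^3$ and $\Phi=\diag(a_i)$ with distinct $a_i$. Now (\ref{matrix}) gives (I). Conversely, in case (I) this matrix satisfies (\ref{matrix}).

\smallskip\noindent\textbf{(B) $Y=\PP^2$ and $d=d_0\ge3$.}
We may assume $\dd g_0'=\dd g_0\circ\Phi^{-1}$, so Lemma \ref{ST} applies. Suppose that $\Phi$ has two eigenvalues. Then $g_0=h(x_0,x_1)+x_2^d$. By (\ref{focus}), each $p\in Z$ is an eigenvector or satisfies $\Ee_p=V(x_2)$, and the latter forces $p=[0:0:1]$. So five points of $Z$ are collinear, a contradiction.

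Hence $\Phi=\diag(a_0,a_1,a_2)$ with distinct entries. Put
\[
(c_0,c_1,c_2)=(a_1-a_2,\ a_2-a_0,\ a_0-a_1),
\]
and rescale the coordinates so that $g_0=\sum x_i^d/c_i$. Then $g_0'=\sum x_i^d/c_i'$ with $c_i'=a_ic_i$, and $\sum c_i=\sum c_i'=0$. Condition (\ref{diagfocus}) becomes $p_i=0$ and $p_j^d=p_k^d$, where $\{i,j,k\}=\{0,1,2\}$. This is (II).

Conversely, given $c,c'$ as in (II), put $a_i=c_i'/c_i$. The vector $c$ is orthogonal to $(1,1,1)$ and to $(a_0,a_1,a_2)$, so it is proportional to the vector displayed above. The $3d$ points lie on neither curve and satisfy (\ref{diagfocus}). Hence $\diag(a_i)$ induces an isomorphism on $S$.

\smallskip\noindent\textbf{(C) $Y=\PP^2$ and $d_0=2$.}
This case is \cite[Proposition 5.6]{HMPV}; here is a short argument. We have $Z\cap D=\emptyset$, since $D$ is not a section on $S$. Identify quadrics with symmetric matrices, so that $Q'\Phi=Q$ and $Q\Phi$ is symmetric. The plane $\Ee_p$ defines the polar line of $p$. By (\ref{focus}), this line lies in a member of the pencil $\langle Q,Q\Phi\rangle$. So the six polar lines make up three singular members, and three of them pass through a base point. Then three points of $Z$ are collinear, a contradiction.

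\smallskip\noindent\textbf{(D) $r\in\{1,2\}$ and all $d_k=2$.}
Let $\mathcal P\subset\mathcal N$ be the spaces of quadrics defining $Y$ and $D$. By (\ref{matrix}), $\mathcal P\Phi\subset\mathcal N$. If $r=1$, then $\mathcal P=\langle Q\rangle$ and $\mathcal N=\langle Q,Q\Phi\rangle$.

If $r=2$, some $0\neq Q\in\mathcal P$ has $Q\Phi\in\mathcal P$, since $\dim\mathcal N=3$. Suppose $Q\Phi=\lambda Q$. As $Q$ has rank at least $4$, the matrix $\Phi-\lambda$ has rank one. Then $\mathcal P(\Phi-\lambda)\subset\mathcal N$ contains a quadric of rank one, although $D$ is smooth. Thus $\mathcal P=\langle Q,Q\Phi\rangle$, and $Q$ is nondegenerate because $Y$ is not a cone.

In both cases $\langle Q,Q\Phi\rangle$ has smooth base locus, so it can be diagonalized with distinct ratios. We may therefore assume that $\Phi=\diag(a_j)$ with distinct $a_j$, that $\mathcal P$ is spanned by the forms $\sum_ja_j^kx_j^2$ with $k<r$, and that $\mathcal N$ is spanned by those with $k\le r$.

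Choose $\rho_j$ with $\rho_j^{-2}=\prod_{m\ne j}(a_j-a_m)$. By Lagrange interpolation, $\sum_j\rho_j^2u(a_j)=0$ for all polynomials $u$ of degree at most $r+1$. Hence the Vandermonde system (\ref{diagfocus}) has, up to scale, the unique solution $p_j^2=\rho_j^2(a_j-a_i)^2$. So each $p\in Z$ lies on one of the $2^{r+2}$ straight lines
\[
t\longmapsto[\pm\rho_0(a_0-t):\dots:\pm\rho_{r+2}(a_{r+2}-t)],
\]
and these lie on $Y$ by the same identity. For $r=2$ this is impossible, as $S$ has no $(-2)$-curve. For $r=1$, each coordinate reflection permutes the eight lines and exchanges the rulings, and one such reflection fixes $p$. So the five points of $Z$ lie on at most four lines of one ruling, which is again impossible.

\smallskip\noindent\textbf{(E) The values of $d$ in (II).}
There must be two points on each coordinate line, say $[0:1:\alpha_i]$, $[\beta_i:0:1]$, $[1:\gamma_i:0]$ for $i=1,2$. No three are collinear if and only if all $\alpha_i\beta_j\gamma_k\ne-1$. They lie on no conic if and only if $\prod_i\alpha_i\beta_i\gamma_i\ne1$. For $d\ne4$ and $\zeta$ primitive, take the pairs $\{1,\zeta\},\{1,\zeta\},\{1,\zeta^{-1}\}$.

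Let $d=4$. If one pair has ratio $\pm\sqrt{-1}$, the triple products exhaust the fourth roots of unity. Otherwise the pairs are $\{\pm\alpha\},\{\pm\beta\},\{\pm\gamma\}$. The first condition then forces $(\alpha\beta\gamma)^2=-1$, and the second fails.
\end{proof}

\section{The Torelli property for sections of conic bundles}\label{sec-sections}

Let $D\subset S$ be a section. Lines do not move, so we assume $n:=D^2=\deg D-2\ge0$. In each singular fibre, contract the component that misses $D$. This presents $S$ as the blow-up of $Y\in\{\FF_0,\FF_1\}$ at a set $Z$ of five points off $D$.

We use a coordinate $x$ on the base and a coordinate $w$ on the fibres. For $\FF_1$ these are affine coordinates on $\PP^2$, blown up at the point at infinity of the $w$-axis. A curve is \emph{invariant} for a twisted $1$-form if the pull-back of the form to the curve vanishes.

\subsection{A criterion}

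\begin{lemma}\label{abel}
Two smooth members $D\ne D'$ of $|D|$ have isomorphic logarithmic bundles on $S$ if and only if there are equations $f,f'$ for them on $Y$ and a form
\[
\omega=A\,\dd w+B\,\dd x\in\HH^0(\Omega^1_Y\otimes\Tt_\pi(D)),\qquad A=f'-f,
\]
which vanishes on $Z$ and for which $D$ and $D'$ are invariant.
\end{lemma}

\begin{proof}
Lemma \ref{trace} applies, since $D\to\PP^1$ is an isomorphism. So an isomorphism on $Y$ can be normalized as
\begin{equation}\label{normal}
\phi=\id+\partial_w\otimes\omega/f.
\end{equation}
For any $\omega$, this endomorphism is regular on $\Tt_Y(-\log D)$ if and only if $D$ is invariant. Its determinant is $(f+A)/f$, so $f+A$ must define $D'$. Moreover $\omega\circ\phi=(\det\phi)\omega$, so at a general point of $D'$ the image of $\phi$ is $\ker\omega$. Hence $\phi$ maps into $\Tt_Y(-\log D')$ if and only if $D'$ is invariant, and it is then an isomorphism by comparison of determinants. Finally, for $p\notin D$, the map $\phi(p)$ is scalar if and only if $\omega(p)=0$. We conclude by Lemma \ref{blow}.
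\end{proof}

\begin{proposition}\label{nine}
If the Torelli property fails for a section $D$, then $\deg D\ge10$.
\end{proposition}

\begin{proof}
Put $\Delta=ff'_w-f'f_w$, a nonzero binary form of degree $n$ on the base. The form $\Delta\omega-A(f\dd f'-f'\dd f)$ has no $\dd w$ term, and both $D$ and $D'$ are invariant for it. Hence
\[
\Delta\,\omega-A(f\,\dd f'-f'\dd f)=ff'\,C\,\dd x,\qquad C\in\HH^0(\Oo_Y(D-2F)).
\]
(The section $C$ is essentially the Nijenhuis torsion of $\phi$.) Both $\omega$ and $A$ vanish on $Z$, so $C$ does too. If $C\ne0$, it gives a nonzero effective divisor on $S$ of degree $\deg D-4-5$, and we are done.

Suppose that $C=0$, so that $\Delta B=A(fA_x-Af_x)$. Write $A=a(x)\gamma$, where $\gamma$ defines an irreducible section $\Gamma$ of $Y$. Then $\Delta=a\delta$ with $\deg\delta=D\cdot\Gamma=\Gamma^2+\deg a$, and $\delta$ divides
\begin{equation}\label{div}
fA_x-Af_x=a_xf\gamma+a(f\gamma_x-\gamma f_x).
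\end{equation}
Consider a zero of $\Delta$, say $x=0$, and let $m,k$ be the orders of $a,\delta$ there.

If $m=0$, then locally $A=h(x)f+x^ku$, where $f,u$ form a basis of the linear forms on the fibres. So (\ref{div}) is congruent to $h_xf^2+kx^{k-1}fu\not\equiv0$ modulo $x^k$, a contradiction. Hence $m\ge1$. Then (\ref{div}) has order exactly $m-1$, and so $k\le m-1$.

Summing over the zeros gives $\Gamma^2\le-\#V(\Delta)$. If $n>0$, then $V(A)$ is the union of the negative section of $\FF_1$ and one fibre. If $n=0$, it is a horizontal line of $\FF_0$. In either case $V(A)$ contains at most one point of $Z$, although $A$ vanishes on $Z$.
\end{proof}

\begin{proposition}\label{gensec}
The Torelli property holds for the general section in any class.
\end{proposition}

\begin{proof}
We may assume $n\ge8$. Let $U\subset|D|$ be the set of smooth members on $Y$. Each gives an extension
\[
0\to\Tt_\pi(-D)\to\Tt_Y(-\log D)\to\Oo_Y(2F)\to0.
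\]
It does not split, for otherwise $D$ would be a leaf of a regular foliation and $D^2=0$. By Lemma \ref{trace}, isomorphisms respect these extensions. So the isomorphism classes on $Y$ are the fibres of a morphism
\[
U\longrightarrow\PP\Ext^1(\Oo_Y(2F),\Tt_\pi(-D)).
\]
The normalized isomorphism (\ref{normal}) is unique, because $(H_Y-4F-D)\cdot D=-2$ gives $\Hom(\Oo_Y(2F),\Tt_\pi(-D))=0$.

Consider $D_0=V(w-x^m)\in U$, where $n=2m$ or $n=2m-1$. The field $\theta=x\partial_x+mw\partial_w$ is tangent to $D_0$. It vanishes at $(0,\infty)$ and at the point at infinity of the $x$-axis, and neither point lies on $D_0$. For $D'$ in the fibre of $D_0$, the global vertical field $\phi(\theta)-\theta$ vanishes at both points. Hence $\phi(\theta)=x\partial_x+(m'w+c)\partial_w$. As it is tangent to $D'$, we get $D'=V(w-c'x^{m'}-c'')$, with finitely many possible integers $m'$. So this fibre has dimension at most $2$, and therefore so does the general fibre.

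Let $\mathcal B\subset U\times Y^3$ consist of the $(D,p_1,p_2,p_3)$ such that, for some $D'\ne D$ in the fibre of $D$, the corresponding curve $V(A)$ contains the $p_i$. This set is constructible and invariant under $\mathrm{Aut}^0(Y)$. Over a general $D$ it has dimension at most $2+3<6$, so it is not dense. Any three points of $Z$ form a triple with dense $\mathrm{Aut}^0(Y)$-orbit in $Y^3$. Hence the fibre of $\mathcal B$ over this triple is not dense in $U$. Now apply Lemma \ref{abel}.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[End of the proof of Theorem \ref{sections}]
On $\FF_0$, fix $e\ge3$ and a small $\rho\ne0$. Put $\beta=\frac e2(\rho^e+\rho^{-e})$, and define $t,t'$ by $t+t'=\beta$ and $tt'=-(e+1)$. Set
\begin{align*}
f_t&=t(x^ew-x)+(w-x^{e+1}),\\
A&=\beta(x^ew-x)-e(w-x^{e+1}),\\
B&=(e+1)(ex+\beta w-\beta x^{e-1}w^2-ex^{e-2}w^3).
\end{align*}
The curves $D=V(f_t)$ and $D'=V(f_{t'})$ are distinct smooth sections with $n=2e+2$. The curve $V(A)$ is a third member of their pencil, so $A=f'-f$ for suitable equations $f,f'$.

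Put $y=w/x$ and $h=e(1+y^2)+(\beta-et)y$. On $D$ we have $x^e=(y-t)/(1-ty)$, and substitution gives
\[
\frac Ax=\frac{(e+1)(1-t^2)}{t}\cdot\frac{1-y^2}{1-ty},\qquad
\frac Bx=(e+1)h\,\frac{1-y^2}{1-ty},\qquad
\frac{\dd w}{\dd x}=\frac{-th}{1-t^2}.
\]
So $D$ is invariant for $\omega=A\,\dd w+B\,\dd x$, and by symmetry so is $D'$.

In the coordinates given by $x=\rho X$ and $w=-\rho^{1-e}W$, and with $r=\rho^e$, the form $\omega$ is a constant multiple of
\begin{multline}\label{explicit}
(erX^{e+1}-\beta X-\beta X^eW+er^{-1}W)\,\dd W\\
-(e+1)(erX-\beta W-\beta X^{e-1}W^2+er^{-1}X^{e-2}W^3)\,\dd X.
\end{multline}
It vanishes at the points $(\zeta,\zeta)$ and $(\zeta\rho^{-2},\zeta\rho^{2e-2})$, where $\zeta^e=1$. At these points $A=0$ and $y^2\ne1$, so they lie off $D\cup D'$.

\smallskip\noindent\textbf{(A) Even degree.}
Choose three points $p_0=(1,1)$, $p_1=(\zeta_1,\zeta_1)$, $p_2=(\zeta_2,\zeta_2)$ of the first kind, and two points $p_3,p_4$ of the second. Their blow-up $S_0$ is a smooth cubic surface provided that no two lie on a ruling line and no four on a $(1,1)$-curve. The first condition is clear. The only $(1,1)$-curve through $p_0,p_1,p_2$ is the diagonal, which misses $p_3,p_4$.

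The points $p_3,p_4$ lie on $W=X^{1-e}$. Since $e\ge3$, the scheme $\{p_3,p_4\}$ tends, as $\rho\to0$, to the horizontal tangent vector $\tau$ at $(\infty,0)$. A $(1,1)$-curve containing $\tau$ contains the line $W=0$, so it passes through at most one of $p_0,p_1,p_2$. Thus the second condition holds for small $\rho$. By Lemma \ref{abel}, the Torelli property fails on $S_0$ in degree $2e+4$.

\smallskip\noindent\textbf{(B) Odd degree.}
Let $m$ be the slope coordinate on the exceptional curve $E_0$ over $p_0$, so that $W-1=m(X-1)$. Let $A_1\,\dd W+B_1\,\dd X$ be the linear part of (\ref{explicit}) at $p_0$. Up to a common nonzero factor,
\[
A_1(1,m)=m-(e+1),\qquad B_1(1,m)=-(e+1)(3m+e-3).
\]
By (\ref{normal}), along $E_0$ the map $\phi-\id$ is a constant multiple of $(mA_1+B_1)(1,m)\,\partial_m\otimes\dd X$. So $\phi=\id$ at the point $q\in E_0$ whose slope is the larger root of
\[
m^2-4(e+1)m-(e+1)(e-3)=0.
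\]
This root is at least $16$ and does not depend on $\rho$.

Contract the strict transform of the line $X=1$. We obtain a quartic del Pezzo surface on which $D,D'$ are smooth sections of degree $2e+5$. Its lines meeting $E_0$ come from the following curves through $p_0$: the horizontal line, the six $(1,1)$-curves through two further points $p_i$, and the graph of a rational function of degree $2$ through all five points.

As $\rho\to0$, the slopes at $p_0$ of the first seven curves tend to $0$, $1$, $\zeta_1^{-1}$, $\zeta_2^{-1}$ or $\infty$. The last curve tends to the unique curve of its class through $p_0,p_1,p_2$ and $\tau$. This is $WQ(X)=1$, where
\[
XQ(X)-1=(X-1)(X-\zeta_1)(X-\zeta_2)/(\zeta_1\zeta_2),
\]
and its slope at $p_0$ has modulus at most $5$. So for small $\rho$ the point $q$ lies on no line, and blowing it up gives a smooth cubic surface. By Lemma \ref{blow}, the Torelli property fails there in degree $2e+5$.

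\smallskip\noindent\textbf{(C) Arbitrary cubic surfaces.}
Write $S$ as the blow-up of $\FF_0$ at five points $(x_i,w_i)\in\CC^2$. After a general M\"obius transformation of the $w_i$, there are $b_i\in\CC$ with $A(b_i,w_i)=0$ and $f_t(b_i,w_i)\ne0$. Choose a polynomial $u$, of arbitrarily large degree, with $u(x_i)=b_i$ and $u'(x_i)=0$. Pull back $D,D'$ and $\omega$ by $(x,w)\mapsto(u(x),w)$. The curves remain smooth sections, and the new form vanishes at the five points. So Lemma \ref{abel} applies.
\end{proof}

\section{Stability}\label{sec-stab}

\subsection{Foliations and curves of low degree}
A saturated subsheaf $\Oo_S(-N)\subset\Omega_S^1$ is a foliation, given by a form $\omega\in\HH^0(\Omega^1_S(N))$ with isolated zeros. Let $C$ be a smooth irreducible curve. If $C$ is not invariant, then $\omega$ gives a nonzero section of $\Omega^1_C(N)$. If $C$ is invariant, it gives a nonzero section of $\Oo_C(N-C)$, so that
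\begin{equation}\label{inv}
N\cdot C\ge C^2.
\end{equation}
Equality means that $\omega$ has no zero on $C$, and then $C^2=0$ by the Camacho--Sad formula. These facts hold on any smooth projective surface; see \cite[Chapters 2 and 3]{Br}. The next lemma refines the stability of $\Omega^1_S$, which is due to Fahlaoui \cite{Fa}.

\begin{lemma}\label{fol}
The class $N$ is nef. Either $\omega$ defines a conic bundle and $N=2F$, or $N\cdot F\ge2$ for all conic classes $F$ and $\deg N\ge6$.
\end{lemma}

\begin{proof}
By the facts above, $N\cdot\ell\ge0$ for every line $\ell$. Assume that $\omega$ does not define a conic bundle. Then a general conic of any class is not invariant, so $N\cdot F\ge2$ for all $F$. In particular $N$ is big. Contract the lines orthogonal to $N$, obtaining $Y$. As in the proof of Lemma \ref{adjoint}, either $N=2L$, or $N=H_Y+R$ with $R$ nef.

Suppose that $\deg N=K_Y^2+\deg R\le5$. If $R=0$, then $\omega$ gives a nonzero section of $\Omega^1_Y(H_Y)=\Tt_Y$, which is impossible. Otherwise $Y=S$ and $R=F$, and $\omega$ is a section of $\Tt_S(F)$. Its image under $\dd\pi$ is a section of $\Oo_S(3F)$ vanishing at the nodes of the five singular fibres, hence zero. So $\omega$ defines the conic bundle, a contradiction.
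\end{proof}

Suppose that $\Omega^1_S(\log D)$ is not $\mu$-stable. It then contains a saturated line bundle $\Oo_S(M)$ with $2\deg M\ge\deg D-3$. Let $\Oo_S(-N)=\Oo_S(M)\cap\Omega^1_S$. Since $\deg N\ge4$, we cannot have $M=-N$. So $M=D-N$, and $D$ is invariant. Put $P=2N-D=D-2M$. The slope inequality becomes
\begin{equation}\label{P}
\deg P=2\deg N-\deg D\le3.
\end{equation}
The foliation is not a conic bundle, for then $\deg N=4$ and $\deg D\le2$. Hence $\deg N\ge6$, and we obtain:

\begin{proposition}\label{low}
If $D$ is smooth and irreducible with $\deg D\le8$, then $\Omega^1_S(\log D)$ is $\mu$-stable.\qed
\end{proposition}

\begin{example}\label{unstable}
Let $Y$ be the blow-up of $\FF_0$ at $(0,0)$ and $(\infty,\infty)$. Every smooth cubic surface is a blow-up $\sigma:S\to Y$ at three points of the torus. The curve $w=cx^k$ is smooth of degree $2k$ on $Y$. It is invariant for $x\partial_x+kw\partial_w\in\HH^0(\Tt_Y)=\HH^0(\Omega^1_Y(H_Y))$. Its strict transform $D$ therefore satisfies
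\[
\Oo_S(D-\sigma^*H_Y)\subset\Omega^1_S(\log D).
\]
This subsheaf has degree $\deg D-6$, so it violates $\mu$-stability once $\deg D\ge9$. For general $c$ we have $\deg D=2k$. If the three points are general and the curve contains one of them, then $\deg D=2k-1$. So $\mu$-stability fails for some smooth curve in every degree $\ge9$.
\end{example}

\subsection{General curves of higher degree}
From now on $\deg D\ge9$, so $D$ is nef and big. As in \cite{HMPV}, we bound the destabilizing line bundle by restricting it to rational curves. In high degree this requires the generic splitting type.

\begin{lemma}\label{balanced}
Let $\ell$ be a line with $e=D\cdot\ell\ge2$ and $D\cdot(H-\ell)\ge2$. If $D$ is general in $|D|$, then both summands of $\Omega^1_S(\log D)|_\ell$ have degree at most $e/2$.
\end{lemma}

\begin{proof}
Write $D-\ell=K_S+G$, where $G=D+(H-\ell)$ is nef and big. By Kawamata--Viehweg vanishing, $\HH^0(\Oo_S(D))\to\HH^0(\Oo_\ell(e))$ is onto. Also $\deg G>6$ and $G\cdot F\ge2$ for all conic classes $F$. By Lemma \ref{adjoint}, some $u\in\HH^0(\Oo_S(D-\ell))$ has $u|_\ell\ne0$.

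The bundle $\Aa|_\ell$ is an extension of the normal bundle $\Oo(-1)$ by $\Oo(1)^{\oplus2}$, so it splits. By (\ref{atiyah}), $\Tt_S(-\log D)|_\ell$ is the kernel of
\[
(\partial_0\bar f,\ \partial_1\bar f,\ \nu(f)):\Oo(1)^{\oplus2}\oplus\Oo(-1)\to\Oo(e).
\]
Here $\bar f=f|_\ell$, the map $\nu$ is linear, and $\nu(s_\ell u)=u|_\ell$ for an equation $s_\ell$ of $\ell$. The kernel has degree $1-e$. Put $k=\lfloor(e-3)/2\rfloor$. It suffices to find one $f$ for which the three forms have no syzygy with coefficients of degrees $(k+1,k+1,k-1)$, since this condition is open.

Call a binary form $h$ of degree $e+1$ \emph{good} if $(\partial_0\bar f,\partial_1\bar f,h)$ has no such syzygy for some $\bar f$. Following Stanley \cite{St}, apply the hard Lefschetz theorem to
\[
\CC[x_0,x_1]/(x_0^{e-1},x_1^{e-1})=\HH^*(\PP^{e-2}\times\PP^{e-2}).
\]
Multiplication by $(x_0+x_1)^{e+1}$ is injective in degree $k-1$, because $2(k-1)+e+1\le2e-4$. Since also $k+1<e-1$, the form $(x_0+x_1)^{e+1}$ is good, with $\bar f=x_0^e+x_1^e$.

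The good forms thus make up an open $\mathrm{PGL}_2$-invariant subset of $\PP^{e+1}$ containing the unique closed orbit. So every nonzero form is good, including $u|_\ell$. Lift the corresponding $\bar f$ to $f_0\in\HH^0(\Oo_S(D))$, and take $f=f_0+t\,s_\ell u$ with $t$ general.
\end{proof}

\begin{proposition}\label{genstab}
If $\deg D\ge9$ and $D$ is general in $|D|$, then $\Omega^1_S(\log D)$ is $\mu$-stable.
\end{proposition}

\begin{proof}
Suppose not, and keep the notation $M,N,P$.

\emph{Step 1: every line $\ell$ satisfies $P\cdot\ell\ge0$, unless $D\cdot\ell=1$ and $N\cdot\ell=0$.} If $D\cdot\ell\le1$, this holds because $N$ is nef. Otherwise Lemma \ref{balanced} gives $2M\cdot\ell\le D\cdot\ell$, except when $D\cdot F=1$ for $F=H-\ell$.

In that case $D=C+mF$ with $m\ge3$, where $C$ is a class $L$ or a conic class and $C\cdot F=1$. The sixteen lines $\ell'$ with $\ell'\cdot F=1$ have sum $8H-4F$. Lemma \ref{balanced} applies to each of them, so $P\cdot\ell'\ge0$. Taking $F=L-E_1$ and $C=L$ or $L-E_2$, one sees that $C\cdot\ell'$ is odd for exactly ten of them. Since $P\equiv D\pmod 2$, the number $P\cdot\ell'$ is odd for at least six. Therefore
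\[
4(\deg P+P\cdot\ell)=P\cdot(8H-4F)\ge6.
\]
Moreover $\deg P+P\cdot\ell\equiv P\cdot F\pmod 2$ is odd. So it is at least $3$, and $P\cdot\ell\ge0$ by (\ref{P}).

\emph{Step 2: contraction.} Let $\ell_1,\dots,\ell_s$ be the lines with $P\cdot\ell_i<0$. They are disjoint, since $N\cdot\ell_i=0$ while $N$ is positive on conic classes. Contract them by $\sigma:S\to Y$, and denote direct images by the subscript $Y$. The curve $D_Y$ is smooth and invariant, and $P=\sigma^*P_Y+\sum\ell_i$. By (\ref{P}) and (\ref{inv}),
\begin{equation}\label{PY}
\deg P_Y\le3-s,\qquad P_Y\cdot D_Y\ge D_Y^2>0.
\end{equation}
By Step 1, $P_Y$ is nonnegative on the lines of $Y$.

The case $s=6$ contradicts (\ref{PY}). Let $s=5$. For a ruling $F$ of $Y$, Step 1 applied to the line $\sigma^*F-\ell_1$ gives $P_Y\cdot F\ge-1$. We have $H_Y=2F+2F'$ on $\FF_0$, and $H_Y=2E+3F$ on $\FF_1$ with $E$ the negative section. In both cases $\deg P_Y\le-2$ forces $-P_Y$ to be nef, again contradicting (\ref{PY}).

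So $s\le4$, and $P_Y$ is nef and nonzero. By (\ref{PY}), either $s=1$ and $P_Y$ is a conic class, or $s=0$ and $P$ is a conic class, a class of twisted cubics, or $H$.

\emph{Step 3: two remaining classes.} Put $G=D_Y-N_Y+H_Y$, so that
\[
2G=D_Y+(2H_Y-P_Y).
\]
In all the cases just listed $2H_Y-P_Y$ is nef, so $G$ is nef and big. The line bundle $\Oo_Y(K_Y+G)$ embeds in $\Omega^1_Y(\log D_Y)$. The latter has no sections, since the connecting map $\HH^0(\Oo_{D_Y})\to\HH^1(\Omega^1_Y)$ is injective.

So case (b) or (c) of Lemma \ref{adjoint} holds. Hence at least four lines are orthogonal to $G$, and so also to $2H_Y-P_Y$. But $2H_Y-P_Y$ is ample if $s=1$ or $P=H$, and it is orthogonal to a single line if $s=0$ and $P$ is a conic class. Therefore $s=0$ and $2H-P=L$ for some blow-down to $\PP^2$. The lines orthogonal to $G$ are among its exceptional curves, so $G$ is $L$, $2L$ or $L+mF$ with $L\cdot F=1$. Since $\deg D\ge9$, we are left with
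\[
(D,N)=(3L,\ H+L)\qquad\text{or}\qquad(D,N)=(L+2mF,\ H+mF),\quad m\ge2.
\]

\emph{Step 4: conclusion.} In the first case $N=4L-\sum E_i$. So $\omega/f$ is a section of $\Omega^1_{\PP^2}(\log D)(1)$ vanishing at the six points, which lie off $D$. By the dual of (\ref{jac}), $\omega=\Lambda\,\dd f-3f\,\dd\Lambda$ for a nonzero linear form $\Lambda$. The six points then lie on the polar conic $V(\partial_\xi f)$ for any $\xi\in V(\Lambda)$, a contradiction.

In the second case $\Omega^1_S(N)=\Tt_S(mF)$. Under $\dd\pi$, its sections map to binary forms of degree $m+2$ vanishing at the five critical values. Hence
\[
\mathrm h^0(\Tt_S(mF))\le \mathrm h^0(\Oo_S(H+(m-2)F))+(m-2)=4m-4.
\]
The irreducible invariant curves of one foliation move in a family of dimension at most one. So the curves $D$ in question form a family of dimension at most $4m-4$. As $\dim|D|=4m+2$, the general member is not among them.
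\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Stability follows from Propositions \ref{low} and \ref{genstab}. For sections, the Torelli property is part of Theorem \ref{sections}. For other curves we apply Theorem \ref{class}. Its exceptions have degree at least $9$, and they are not general. Indeed, in case (I) the equation of $D$ is determined by a $4\times4$ matrix $\Phi$, while $\mathrm h^0(\Oo_S(3H))=19$. In case (II) the Fermat curves depend on $8$ parameters, while $\dim|dL|\ge9$.
\end{proof}

\section{Final remarks and further questions}\label{sec-final}

(i) Question 6.1 of \cite{HMPV} asks whether every reduced curve on a surface acquires the Torelli property after finitely many points outside it are blown up; see also \cite[Section 2]{HJ1}. The argument of Lemma \ref{blow} answers this in all dimensions.

\begin{theorem}
Let $D$ be a reduced divisor on a smooth projective variety $X$ of dimension at least $2$, and put $V=\Hom(\Tt_X(-\log D),\Tt_X)$. There is a set $Z\subset X\setminus D$ of at most $\dim V-1$ points such that the Torelli property holds for the strict transform $\widetilde D$ in $\widetilde X=\mathrm{Bl}_ZX$.
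\end{theorem}

\begin{proof}
Suppose that $\phi\in V$ is scalar at every point off $D$, so that $\phi=h\cdot\id$ for a rational function $h$. Near a smooth point of $D$ there is a nowhere vanishing vector field tangent to $D$. So $h$ is regular in codimension one, hence constant.

Being scalar at a given point is a linear condition on $V$. We can therefore choose at most $\dim V-1$ points such that only the elements of $\CC\cdot\id$ are scalar at all of them. Let $Z$ be this set.

An isomorphism $\Tt_{\widetilde X}(-\log\widetilde D)\to\Tt_{\widetilde X}(-\log D')$ defines an element of $V$, by Hartogs' theorem. As in Lemma \ref{blow}, this element preserves every tangent direction at each point of $Z$. So it is a constant multiple of the identity. The two subsheaves of $\Tt_{\widetilde X}$ then coincide, and $D'=\widetilde D$.
\end{proof}

(ii) Two special loci are not listed explicitly here. The sections without the Torelli property are characterized by Lemma \ref{abel}, but we have not determined the components of this locus. Nor have we classified the smooth curves of degree at least $9$ whose logarithmic bundle is not $\mu$-stable. There are none in $|mH|$, since (\ref{inv}) then gives $\deg P\ge\deg D$, against (\ref{P}).

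(iii) On del Pezzo surfaces of degree $1$ and $2$, Step 1 of Proposition \ref{reduction} leaves more classes. It would be interesting to know whether, apart from sections of conic bundles, all failures of the Torelli property there still come from equations of Sebastiani--Thom type.

\end{document}
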